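\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Factorizations of Matrix Polynomials by Gluing]{Factorizations of Positive Semidefinite Matrix Polynomials by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
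Let $M$ be a real symmetric $n\times n$ matrix polynomial in one variable that is positive semidefinite on the real line and has square free determinant. Hanselka and Sinn proved that, up to orthogonal equivalence, the factorizations $M=Q^TQ$ with $n+1$ rows correspond bijectively to the ways of writing $\det(M)$ as a sum of two squares. We give a short proof by linear algebra over $\R[t]$: the factorizations are determined by the discriminant form of $M$, and $M$ has the same discriminant form as its determinant.

The argument applies without change to any number of rows and to hermitian matrices. One further lemma extends it to arbitrary nonzero determinants.
\end{abstract}

\maketitle

\section*{Introduction}

A real symmetric or complex hermitian $n\times n$ matrix $M$ of polynomials in $t$ is \emph{positive semidefinite} if all its values on the real line are. A factorization $M=Q^*Q$ with a polynomial $r\times n$ matrix $Q$ certifies this property. Two factorizations are \emph{equivalent} if they differ by a constant orthogonal or unitary factor on the left.

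Over $\C$ one can always take $r=n$, by the matrix Fej\'er--Riesz Theorem, see \cite{DR}. Over $\R$, Choi, Lam and Reznick \cite{CLR} obtained $r=2n$. Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV} proved the optimal bound $r=n+1$, which they also credit to an unpublished manuscript of Leep, and conjectured the generic number of equivalence classes. Hanselka and Sinn settled this conjecture with the following theorem \cite[Corollary 4.7]{HS}.

\begin{thm*}[Theorem~\ref{thm:main} for $\K=\R$ and $k=1$]
Suppose that $M\in\Sym_n(\R[t])$ is positive semidefinite and that $d=\det(M)$ is nonzero and square free. Then there is a bijection
\begin{multline*}
\{\,Q\in\Mat_{(n+1)\times n}(\R[t])\mid Q^TQ=M\,\}/\Orth_{n+1}(\R)\\
\longrightarrow\ \{\,g\in\R[t]^2\mid g^Tg=d\,\}/\Orth_2(\R).
\end{multline*}
\end{thm*}

Their proof is the only one we know of. It constructs a congruence between $M$ and its Smith normal form over a semi-local ring of rational functions. This takes Witt's local-global principle, a study of norms in quadratic extensions to control denominators, and prime avoidance. A Cassels--Pfister theorem for matrices then removes the denominators, and the Cauchy--Binet formula passes from square to rectangular factors.

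The proof in this paper needs none of these steps. In place of a congruence of matrices we use an isometry of their \emph{discriminant forms}, the forms induced on their cokernels. For $M$ and the $1\times1$ matrix $\langle d\rangle$, finding such an isometry amounts to taking one square root in $\R[t]/(d)$, which is a product of copies of $\C$. The resulting bijection is given by a greatest common divisor (Remark~\ref{rem:explicit}).

The method also proves the following more general statement.

\begin{thm*}[Theorem~\ref{thm:snf}]
Let $M$ be a real symmetric or complex hermitian positive semidefinite $n\times n$ matrix polynomial with nonzero determinant, and let $D$ be its monic Smith normal form. For every $r\geq n$, the classes of $r\times n$-factorizations of $M$ are in bijection with those of $D$.
\end{thm*}

The cases $r=n$ and $r=n+1$ are \cite[Theorem 4.1 and Corollary 4.6]{HS}; larger $r$ is not treated there. We recover the two other main results of \cite{HS} as well. One is the classification of complex square factors by their determinants (Corollary~\ref{cor:complex}), see also \cite{ESS}. The other is the criterion for a real square factor to exist (Corollary~\ref{cor:square}). Gift and Woerdeman \cite{GW} reproved that criterion using a Riccati equation. Their invariant neutral subspaces play a role similar to that of the modules $H$ in Section~\ref{sec:gluing}.

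\subsection*{Reader's Guide}
The main theorem rests on two classical ideas, both proved in full in Section~\ref{sec:gluing}.
\begin{itemize}
\item A definite self-dual lattice over the polynomial ring has an orthonormal basis (Lemma~\ref{lem:onb}). This is a case of a theorem of Harder and Djokovi\'c, see \cite{Dj} and \cite[Theorem 6.3.3]{Sch}, and we use the standard degree reduction. Hanselka \cite{Ha} applied that theorem to construct symmetric determinantal representations.
\item Embeddings of a lattice into self-dual lattices are governed by its discriminant form (Proposition~\ref{prop:gluing}). This is the gluing method from the theory of integral lattices, see Nikulin \cite[\S1]{Ni}.
\end{itemize}
Our contribution is the observation that together they give the correspondence directly. Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:snf} treats determinants with multiple roots and is not needed for the main theorem.

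\section{Preliminaries}\label{sec:prelim}

We take the structure theory of modules over a principal ideal domain for granted. As in \cite{HS}, all arguments remain valid with any real closed field in place of $\R$.

\begin{itemize}
\item Let $\K\in\{\R,\C\}$, $R=\K[t]$ and $F=\K(t)$. The involution $*$ conjugates coefficients and transposes matrices. For $\K=\R$, ``hermitian'' and ``unitary'' mean symmetric and orthogonal. Hermitian forms are linear in the second argument, and isometries are bijective. Diagonal matrices are written $\langle a_1,\dots,a_n\rangle$.

\item Throughout, $M\in\Her_n(R)$ is positive semidefinite with $\det(M)\neq0$. We put
\[
\Phi_r(M):=\{\,Q\in\Mat_{r\times n}(R)\mid Q^*Q=M\,\}/\U_r(\K).
\]

\item A \emph{definite space} is a finite-dimensional $F$-vector space $V$ with a hermitian form $h$ such that, for each $x\neq0$, the rational function $h(x,x)$ is positive at all but finitely many real points. An example is $V_M:=(F^n,\,x^*My)$. Subspaces and orthogonal sums of definite spaces are definite, and $V=W\perp W^\perp$ for every subspace $W$.

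\item The \emph{dual} of an $R$-submodule $\La\subseteq V$ is
\[
\La^\#:=\{\,x\in V\mid h(\La,x)\subseteq R\,\}.
\]
We call $\La$ a \emph{self-dual lattice} if $\La^\#=\La$. In coordinates with respect to a basis of $V$ with Gram matrix $N$, we have $(R^m)^\#=N^{-1}R^m$.

\item The \emph{discriminant form} of $M$ is the $R$-module $G_M:=M^{-1}R^n/R^n$ with the hermitian form
\[
\beta\colon G_M\times G_M\to F/R,\qquad \beta([x],[y]):=x^*My+R.
\]
It is non-degenerate, because pairing the columns of $M^{-1}$ with $y$ gives the coordinates of $y$. Multiplication by $M$ shows that, as a module,
\[
G_M\cong R^n/MR^n\cong R/(a_1)\oplus\dots\oplus R/(a_n).
\]
Here $a_1\mid\dots\mid a_n$ are the monic invariant factors of $M$, that is, the diagonal entries of its monic Smith normal form. Their product is $\det(M)$ up to a constant.

\item For a $1\times1$ matrix $\langle q\rangle$, the module $G_{\langle q\rangle}\cong R/(q)$ is generated by $[1/q]$, and $\beta([1/q],[1/q])=1/q+R$.
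\end{itemize}

\section{Factorizations and Self-Dual Lattices}\label{sec:gluing}

In this section we show that the classes of factorizations of $M$ can be read off from $G_M$.

\subsection{Orthonormal Bases}

\begin{lem}[Harder, Djokovi\'c]\label{lem:onb}
Every self-dual lattice $\La$ in a definite space $V$ is the $R$-span of an orthonormal basis of $V$. Any two such bases differ by a constant unitary matrix.
\end{lem}

\begin{proof}
A vector orthogonal to $\La$ lies in $\La^\#=\La$ and is therefore zero. So $\La$ contains a basis of $V$. If $L$ is the $R$-span of this basis, then $L\subseteq\La\subseteq L^\#$. Hence $\La$ is free of rank $m=\dim V$.

Let $b_1,\dots,b_m$ be a basis of $\La$ with Gram matrix $N$. Self-duality says that $N$ is invertible over $R$, so $\det(N)$ is a nonzero constant. As $N$ is positive semidefinite, each $N_{ii}$ has even degree $2\delta_i$, and the inequality $|N_{ij}|^2\leq N_{ii}N_{jj}$ on $\R$ gives $\deg N_{ij}\leq\delta_i+\delta_j$. Choose the basis so that $\delta:=\sum_i\delta_i$ is minimal.

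Suppose that $\delta>0$, and let $C_{ij}$ be the coefficient of $t^{\delta_i+\delta_j}$ in $N_{ij}$. Then $\det(C)$ is the coefficient of $t^{2\delta}$ in $\det(N)$, which is zero. Take $0\neq c\in\K^m$ with $Cc=0$. Among the indices $l$ with $c_l\neq0$, pick one with $\delta_l$ maximal. Replacing $b_l$ by
\[
b:=\sum_{c_i\neq0}c_i\,t^{\delta_l-\delta_i}\,b_i
\]
gives another basis of $\La$. The polynomial $h(b,b)$ has degree at most $2\delta_l$, and its coefficient of $t^{2\delta_l}$ is $c^*Cc=0$. This contradicts minimality. So $\delta=0$, the matrix $N$ is constant and positive definite, and the Gram--Schmidt process over $\K$ makes the basis orthonormal.

The transition matrix between two orthonormal bases of $\La$ is polynomial and unitary. Its entries are bounded on $\R$ and hence constant.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{prop:gluing}
Let $M\in\Her_n(R)$ and $M'\in\Her_{n'}(R)$ be positive semidefinite with nonzero determinants. For each $k\geq0$, an isometry $\varphi\colon G_M\to G_{M'}$ induces a bijection $\Phi_{n+k}(M)\to\Phi_{n'+k}(M')$.
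\end{prop}

\begin{proof}
Consider pairs $(W,\La)$, where $W$ is a definite space of dimension $k$ and $\La$ is a self-dual lattice in $V_M\perp W$ that contains $R^n\subseteq V_M$. Call $(W_1,\La_1)$ and $(W_2,\La_2)$ equivalent if $(\id\oplus\sigma)(\La_1)=\La_2$ for some isometry $\sigma\colon W_1\to W_2$.

\smallskip
\emph{Step 1: The classes of pairs correspond to the elements of $\Phi_{n+k}(M)$.}
Give $F^{n+k}$ the standard form $x^*y$. For each pair, Lemma~\ref{lem:onb} provides an isometry
\[
\psi\colon V_M\perp W\to F^{n+k}\quad\text{with}\quad\psi(\La)=R^{n+k},
\]
unique up to $\U_{n+k}(\K)$. Its restriction to $V_M$ is a matrix $Q$ with $Q^*Q=M$, and $Q$ is polynomial because $R^n\subseteq\La$. Equivalent pairs give the same class $[Q]$.

Conversely, given a factorization $Q$, let $W_Q$ be the orthogonal complement of $QF^n$ in $F^{n+k}$. Then $\psi_Q(x,w):=Qx+w$ is an isometry $V_M\perp W_Q\to F^{n+k}$, and we obtain a pair $(W_Q,\La_Q)$ with
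\[
\La_Q:=\psi_Q^{-1}(R^{n+k}).
\]
Replacing $Q$ by $UQ$ with $U\in\U_{n+k}(\K)$ gives an equivalent pair, via $\sigma=U|_{W_Q}$.

These constructions are mutually inverse. The pair $(W_Q,\La_Q)$ returns $Q$ on taking $\psi=\psi_Q$. If $Q$ comes from $(W,\La)$ and $\psi$, then $\sigma=\psi|_W$ makes $(W,\La)$ equivalent to $(W_Q,\La_Q)$.

\smallskip
\emph{Step 2: The classes of pairs depend only on $G_M$.}
Taking duals in $V_M\perp W$, we see that every pair satisfies
\[
R^n\subseteq\La\subseteq(R^n)^\#=M^{-1}R^n\oplus W.
\]
The quotient $(R^n)^\#/R^n=G_M\oplus W$ inherits a form with values in $F/R$, namely the orthogonal sum of $\beta$ and the form of $W$ taken modulo $R$. If $\La$ is any module between $R^n$ and $(R^n)^\#$, then so is $\La^\#$, and $\La^\#/R^n=(\La/R^n)^\perp$. Passing to $H=\La/R^n$ therefore identifies our pairs with the pairs $(W,H)$ in which
\[
H=H^\perp\subseteq G_M\oplus W.
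\]
The map $(W,H)\mapsto(W,(\varphi\oplus\id)(H))$ is a bijection from these pairs to the corresponding pairs for $M'$. It commutes with the maps $\id\oplus\sigma$, so it induces a bijection on classes.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to compare the discriminant form of $M$ with that of its determinant.

\begin{thm}\label{thm:main}
Suppose that $M\in\Her_n(\K[t])$ is positive semidefinite and that $d=\det(M)$ is nonzero and square free. Then for every $k\geq0$ there is a bijection
\[
\Phi_{n+k}(M)\to\Phi_{1+k}(\langle d\rangle).
\]
\end{thm}

\begin{proof}
Since $d$ is square free, we have $a_1=\dots=a_{n-1}=1$ and so $G_M\cong R/(d)$. Let $[y]$ be a generator. Then $y^*My=u/d$ with $u\in\R[t]$, and $u$ is coprime to $d$ because $\beta$ is non-degenerate.

Being nonnegative and square free, $d$ has no real roots. So $\R[t]/(d)$ is a product of copies of $\C$, and there is $s\in\R[t]$ with $s^2u\equiv1\pmod d$. The generator $e:=[sy]$ satisfies $\beta(e,e)=1/d+R$. Hence $e\mapsto[1/d]$ defines an isometry $G_M\to G_{\langle d\rangle}$, and Proposition~\ref{prop:gluing} applies.
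\end{proof}

For $\K=\R$ and $k=1$ this is the theorem of Hanselka and Sinn. If $\deg d=2m>0$, both sets then have $2^{m-1}$ elements: a class of representations $d=g_1^2+g_2^2$ amounts to assigning one root of each conjugate pair to $g_1+\ii g_2$, up to conjugating all the choices at once.

For $\K=\C$ and $k=0$ we obtain \cite[Corollary 4.2]{HS}.

\begin{cor}\label{cor:complex}
If $\K=\C$ in Theorem~\ref{thm:main}, then $[Q]\mapsto[\det(Q)]$ is a bijection $\Phi_n(M)\to\Phi_1(\langle d\rangle)$.
\end{cor}

\begin{proof}
For $k=0$ the module attached to $Q$ is $H=Q^{-1}R^n/R^n\cong R^n/QR^n$. If the bijection of Theorem~\ref{thm:main} sends $[Q]$ to $[g]$, we thus have $R^n/QR^n\cong R/(g)$. Hence $\det(Q)=cg$ for a constant $c$. From $\det(Q)^*\det(Q)=d=g^*g$ we get $|c|=1$.
\end{proof}

\begin{rem}\label{rem:explicit}
The bijection for $\K=\R$ and $k=1$ also has a closed form; compare \cite[Remark 4.8]{HS}. Write the generator chosen above as $e=[x/d]$ with $x\in R^n$. Given $Q$, let $v$ be its vector of signed maximal minors, so that $Q^Tv=0$ and, by Cauchy--Binet, $v^Tv=d$. Then $[Q]$ is sent to the class of $g=(g_1,g_2)^T$, where
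\[
g_1+\ii g_2=\gcd\bigl(d,\ \text{entries of }Qx-\ii v\bigr)\quad\text{in }\C[t],
\]
scaled so that $g_1^2+g_2^2=d$.

To see this, let $[g]$ be the image of $[Q]$ and put $w:=(-g_2,g_1)^T$. By construction there is an isometry $\sigma$ from $W_Q=Fv$ to $W_g=Fw$ which, together with $e\mapsto[1/d]$, carries $\La_Q/R^n$ to $\La_g/R$. Necessarily $\sigma(v)=\pm w$, and after a change of sign of $g_2$ we may assume $\sigma(v)=w$. For $a,b\in\R[t]$, testing whether $(ae,bv/d)$ lies in $\La_Q/R^n$ now gives
\[
aQx+bv\equiv0\pmod d\iff ag+bw\equiv0\pmod d.
\]
Separating real and imaginary parts extends this to $a,b\in\C[t]$. For $b=-\ii a$ the vector on the right is $a(g_1+\ii g_2)(1,-\ii)^T$. So $Qx-\ii v$ and $g_1+\ii g_2$ have the same annihilator modulo $d$. Since $g_1+\ii g_2$ divides $d$, the formula follows.
\end{rem}

\section{Determinants with Multiple Roots}\label{sec:snf}

In general $G_M$ is not cyclic. We split it into cyclic pieces by the usual argument for forms on torsion modules, as in \cite{Wa,Mi}. Positivity fixes the signs at the real roots.

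\begin{lem}\label{lem:diagonal}
The form $G_M$ is isometric to $G_E$ for a possibly empty diagonal matrix $E=\langle q_1,\dots,q_m\rangle$. Here each $q_i$ is non-constant, is nonnegative on $\R$, and is a power of a monic irreducible polynomial in $\R[t]$.
\end{lem}

\begin{proof}
The real polynomial $\det(M)$ annihilates $G_M$. So $G_M$ is the direct sum of its $p$-primary parts for monic irreducible $p\in\R[t]$, and these are mutually orthogonal because $p^*=p$. Let $G\neq0$ be a $p$-primary submodule on which $\beta$ is non-degenerate. By induction on $\dim_\K G$, it is enough to split off one orthogonal summand $G_{\langle q\rangle}$ of the required kind.

Let $q=p^\nu$ be the least power of $p$ that annihilates $G$. The hermitian form $p^{\nu-1}\beta$ is nonzero on $G$, so by polarization $p^{\nu-1}\beta([y],[y])\neq0$ for some $[y]\in G$. Then $y^*My=u/q$, where $u\in\R[t]$ is not divisible by $p$.

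If $p=t-\tau$, the nonnegativity of $u/q$ forces $\nu$ to be even and $u(\tau)>0$. If $p$ is quadratic, then $\R[t]/(p)\cong\C$. In both cases $q$ is nonnegative and $u$ is a nonzero square modulo $p$. By Hensel's Lemma there is $s\in\R[t]$ with $s^2u\equiv1\pmod q$.

Now $e:=[sy]$ satisfies $\beta(e,e)=1/q+R$, so $Re$ is isometric to $G_{\langle q\rangle}$ and $Re\cap e^\perp=0$. For any $f\in G$ we have $\beta(e,f)=a/q+R$ with $a\in R$, and then $f-ae\in e^\perp$. Thus $G$ is the orthogonal sum of $Re$ and $G\cap e^\perp$.
\end{proof}

\begin{thm}\label{thm:snf}
Suppose that $M\in\Her_n(\K[t])$ is positive semidefinite and that $\det(M)\neq0$. Then its monic Smith normal form $D$ is positive semidefinite, and for every $r\geq n$ there is a bijection $\Phi_r(M)\to\Phi_r(D)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:diagonal}, $G_M\cong\bigoplus_iR/(q_i)$ as a module. Grouping coprime $q_i$ by the Chinese Remainder Theorem shows that every invariant factor of $M$ is a product of some of the $q_i$. So $D$ is positive semidefinite, and the lemma applies to $D$ too.

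By the uniqueness of elementary divisors, the module determines the $q_i$ up to order. Since $G_M$ and $G_D$ are isomorphic modules, both are isometric to the same $G_E$. Proposition~\ref{prop:gluing} gives the bijection.
\end{proof}

Finally, we deduce the existence statements \cite[Corollaries 2.7 and 2.8]{HS}.

\begin{cor}\label{cor:square}
Let $\K=\R$ and let $M$ be as in Theorem~\ref{thm:snf}. Then $\Phi_n(M)$ is nonempty exactly when $\det(M)$ is a square in $\R[t]$, and $\Phi_{n+1}(M)$ is always nonempty.
\end{cor}

\begin{proof}
A square factor $Q$ gives $\det(M)=\det(Q)^2$. Conversely, suppose that $\det(M)$ is a square, and take $E$ from Lemma~\ref{lem:diagonal}. Then $\det(E)$, a positive constant multiple of $\det(M)$, is a square. So the odd powers among the $q_i$ can be grouped into pairs with the same base $p$. Each such $p$ is quadratic, hence of the form $a^2+b^2$ with $a,b\in\R[t]$, and
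\[
\langle p,p\rangle=\begin{pmatrix}a&-b\\b&a\end{pmatrix}^{T}\begin{pmatrix}a&-b\\b&a\end{pmatrix}.
\]
It follows that $\Phi_m(E)$ is nonempty. By Proposition~\ref{prop:gluing}, so is $\Phi_n(M)$. For the last claim, take the first $n$ columns of a square factor of the block diagonal matrix $M\oplus\langle\det(M)\rangle$.
\end{proof}

The last claim extends to $\det(M)=0$. The kernel of $M$ is then a direct summand of $R^n$, so a change of basis brings $M$ to the form $M_0\oplus0$ with $\det(M_0)\neq0$, and one pads a factor of $M_0$ with zeros.

\end{document}
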